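\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\AlgCat}{\mathrm{Alg}_{\mathrm{cat}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\DK}{\mathrm{DK}}
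\newcommand{\FFB}{\mathrm{FFB}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cof}{\mathrm{c}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\title[Rectification over arbitrary monoidal model categories]{Rectification of enriched $\infty$-categories over arbitrary monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every monoidal model category $\bV$, inverting the DK-equivalences between $\bV$-categories gives the $\infty$-category of $\infty$-categories enriched in $\bV[W^{-1}]$. Haugseng proved this when $\bV$ is left proper and tractable, satisfies the monoid axiom, and has a cofibrant unit. We remove all of these hypotheses, and need neither cofibrant generation nor functorial factorizations. The proof uses no model structure on enriched categories, and also applies to monoidal cofibration categories. The same method rectifies algebras over any $\Sigma$-cofibrant coloured operad in any symmetric monoidal model category.
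\end{abstract}

\maketitle

\section{Introduction}

A monoidal model category $\bV$, with weak equivalences $W$, gives rise to two homotopy theories of enriched categories. The first is obtained from the category $\Cat(\bV)$ of small $\bV$-categories by inverting the \emph{DK-equivalences}, the functors that are weak equivalences on morphism objects and essentially surjective on homotopy categories. The second is the $\infty$-category $\Cat_\infty^{\bV[W^{-1}]}$ of $\infty$-categories enriched in $\bV[W^{-1}]$, defined by Gepner and Haugseng \cite{GH}. In \cite{Hau15}, Haugseng proved that the two agree if $\bV$ is left proper and tractable (in particular combinatorial), satisfies the monoid axiom, and has a cofibrant unit. Neither homotopy theory needs these hypotheses for its definition, and we show that the comparison does not need them either:

\begin{thm}\label{thm:main}
For every monoidal model category $\bV$ there is an equivalence of $\infty$-categories
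\[ \Cat(\bV)[\DK^{-1}] \simeq \Cat_\infty^{\bV[W^{-1}]}. \]
\end{thm}

Here a monoidal model category is a complete and cocomplete model category with a biclosed monoidal structure satisfying the pushout-product axiom and Hovey's unit axiom. We construct the equivalence in \S\ref{sec:enr}, where we also see that it is symmetric monoidal when $\bV$ is.

The corresponding statement holds for each fixed set of objects. With a single object it says that strict associative algebras in $\bV$ always model associative algebras in $\bV[W^{-1}]$. Lurie proved this in \cite[Theorem 4.1.8.4]{HA} for combinatorial $\bV$, assuming either that all objects are cofibrant or that $\bV$ is symmetric, left proper and tractable and satisfies the monoid axiom.

Fibrations and internal Homs are used only to deal with a non-cofibrant unit, and what we actually prove is more general:

\begin{thm}\label{thm:maincof}
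The conclusion of Theorem~\ref{thm:main} holds for every monoidal cofibration category in the sense of Definition~\ref{defn:moncof}.
\end{thm}

Later rectification theorems have mostly concerned operads in symmetric monoidal model categories. Hinich \cite{Hin15} treats chain complexes, Pavlov and Scholbach \cite[\S 7]{PS} treat admissible simplicial operads, and Haugseng \cite[Theorem 1.1]{Hau19} treats $\Sigma$-cofibrant enriched operads whose algebras carry a transferred model structure. The last of these papers also allows a non-cofibrant unit, given a suitable class of flat objects, and discusses semi-model structures. For symmetric $\bV$ and a fixed set of objects it is the closest earlier result to Theorem~\ref{thm:main} that we know of. In \S\ref{sec:opd} we remove its hypotheses too:

\begin{thm}\label{thm:mainopd}
Let $\bV$ be any symmetric monoidal model category and $\bO$ a $\Sigma$-cofibrant coloured operad in $\bV$. Then $\Alg_{\bO}(\bV)[W^{-1}]$ is equivalent to the $\infty$-category of algebras in $\bV[W^{-1}]$ for the associated enriched $\infty$-operad.
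\end{thm}

The proofs in \cite{HA,Hau15,PS,Hau19} start from a model structure on strict algebras, use it to show that the derived forgetful functor preserves geometric realizations, and then compare two monads. In our generality no such model structure is available, and we cannot run the small object argument. We use Cisinski's approximation theorem \cite{Cis} instead. We recall it in \S\ref{sec:cof}, where we also show that every monoidal model category is a monoidal cofibration category.

Two constructions make the approximation theorem applicable; both are in \S\ref{sec:crit}. The first replaces the small object argument. Given a map of algebras $A \to B$, we factor the \emph{underlying} map as a cofibration $A \to Y$ followed by a weak equivalence, and attach $Y$ freely to $A$. After countably many repetitions we reach an algebra weakly equivalent to $B$. No smallness is involved, and the procedure works just as well if $B$ is only an $\infty$-categorical algebra, provided that strict cell attachments are also $\infty$-categorical pushouts. The second construction is a bar resolution relative to the attaching map, which we use to check this proviso. For enriched categories we combine it with the filtration of Schwede and Shipley \cite{SS}, and then let the set of objects vary as in \cite{Hau15}.

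Finally, in \S\ref{sec:counter} we show that the remaining hypotheses cannot simply be dropped. In particular, Theorem~\ref{thm:main} is false for model categories in Quillen's original sense, which need only have finite limits and colimits.

\subsection{Notation}
We mostly follow the conventions of \cite{Hau15}.
\begin{itemize}
\item Bold letters denote ordinary categories and calligraphic letters denote $\infty$-categories. All localizations are $\infty$-categorical, and $\mathrm{h}\cC$ is the homotopy category of $\cC$.
\item The unit of a monoidal category is $I$, an initial object is $\emptyset$, and $f \pp g$ is the pushout-product of $f$ and $g$.
\item A \emph{sequence} is a diagram indexed by the ordered set $\mathbb{N}$.
\item $\Cat_X(\bV)$ is the category of $\bV$-categories with set of objects $X$ and functors that are the identity on $X$. Its $\infty$-categorical analogue is $\Alg_{\simp^{\op}_X}(\cV)$. These are the fibres of Cartesian fibrations $\Cat(\bV) \to \Set$ and $\AlgCat(\cV)_{\Set} \to \Set$.
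\end{itemize}

\section{Monoidal Cofibration Categories}\label{sec:cof}

In this section we describe the setting for our proof and show that it includes all monoidal model categories.

\subsection{Review of Cofibration Categories}

\begin{defn}
A \emph{cofibration category} is a category $\bC$ with an initial object and two subcategories, of \emph{weak equivalences} and of \emph{cofibrations}, that contain the isomorphisms and satisfy the following axioms. As usual, $K$ is \emph{cofibrant} if $\emptyset \to K$ is a cofibration, and a cofibration is \emph{trivial} if it is a weak equivalence.
\begin{itemize}
\item[(C1)] The class $W$ of weak equivalences has the 2-out-of-3 property.
\item[(C2)] The pushout of a (trivial) cofibration between cofibrant objects along a map to a cofibrant object exists and is a (trivial) cofibration.
\item[(C3)] Every map with cofibrant source factors as a cofibration followed by a weak equivalence.
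\end{itemize}
We call $\bC$ \emph{homotopy cocomplete} if in addition:
\begin{itemize}
\item[(C4)] $\bC$ has small coproducts, and colimits of sequences of cofibrations between cofibrant objects. The (trivial) cofibrations between cofibrant objects are closed under small coproducts and countable composition.
\item[(C5)] Every map that becomes an equivalence in $\bC[W^{-1}]$ lies in $W$.
\end{itemize}
We write $\bC^{\cof}$ for the full subcategory of cofibrant objects and $L \colon \bC \to \cC := \bC[W^{-1}]$ for the localization.
\end{defn}

Axioms (C1)--(C3) are dual to \cite[Definition 7.4.12]{Cis}. We will use the following known results.

\begin{thm}[Cisinski]\label{thm:cis}
Let $\bC$ be a cofibration category.
\begin{enumerate}[(i)]
\item The functor $\bC^{\cof}[W^{-1}] \to \cC$ is an equivalence.
\item The $\infty$-category $\cC$ has finite colimits, and $L$ preserves the initial object and the pushouts in \textup{(C2)}. If $K$ is cofibrant, every map $LK \to Z$ in $\cC$ is equivalent under $LK$ to the image of a cofibration $K \to Y$.
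\item Suppose $\cD$ has finite colimits, and $\Phi \colon \bC^{\cof} \to \cD$ inverts $W$ and preserves the initial object and the pushouts in \textup{(C2)}. Then the induced functor $\cC \to \cD$ preserves finite colimits. It is an equivalence if moreover
\begin{enumerate}[(a)]
\item every map inverted by $\Phi$ is a weak equivalence, and
\item every map $\Phi K \to D$ in $\cD$ is equivalent under $\Phi K$ to the image of a map $K \to Y$ in $\bC^{\cof}$.
\end{enumerate}
\item If $\bC$ is homotopy cocomplete, then $\cC$ has small colimits, and $L|_{\bC^{\cof}}$ preserves small coproducts and colimits of sequences of cofibrations.
\end{enumerate}
\end{thm}
\begin{proof}
We refer to the dual statements in \cite{Cis}. Part (i) is Theorem 7.5.18. The first assertion of (ii) is Proposition 7.5.6. For the second, use the calculus of fractions to write the map as $(Lw)^{-1} Lf$ with $w \in W$, and apply (C3) to $f$. Part (iii) is Proposition 7.5.11 together with the approximation theorem, Theorems 7.6.10 and 7.6.15.

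Part (iv) is Proposition 7.7.4, apart from the standard assertion about a sequence of cofibrations $K_0 \to K_1 \to \cdots$. For this, form the mapping telescope using cylinders supplied by (C3). It is built from coproducts and one pushout along a cofibration, and $L$ takes it to $\colim LK_n$. It is also the colimit of the finite telescopes, which map to the $K_n$ by weak equivalences. An objectwise weak equivalence between sequences of cofibrations in $\bC^{\cof}$ induces a weak equivalence on colimits \cite{RB,Szu}, so the telescope maps to $\colim K_n$ by a weak equivalence.
\end{proof}

\begin{defn}\label{defn:moncof}
A \emph{monoidal cofibration category} is a homotopy cocomplete cofibration category $\bV$, with $\cV := \bV[W^{-1}]$ locally small, together with a monoidal structure such that:
\begin{itemize}
\item[(M1)] The tensor product preserves the colimits in (C2) and (C4) in each variable.
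\item[(M2)] The unit is cofibrant, and the pushout-product of two cofibrations between cofibrant objects exists and is a cofibration.
\item[(M3)] The tensor product of two weak equivalences between cofibrant objects is a weak equivalence.
\end{itemize}
\end{defn}

A related notion appears in \cite[\S 3]{ACP}. By (M2), $\bV^{\cof}$ is a monoidal subcategory of $\bV$. By (M3) and \cite[Proposition 4.1.7.4]{HA}, $\cV$ has a monoidal structure for which $L|_{\bV^{\cof}}$ is monoidal. Its tensor product preserves finite colimits and small coproducts in each variable, by Theorem~\ref{thm:cis}(iii) and (iv), and hence all small colimits.

\subsection{Monoidal Model Categories}
Let $\bV$ be a monoidal model category. The \emph{unit axiom} \cite[Definition 4.2.6]{Hov} provides a weak equivalence $q \colon Q \to I$, with $Q$ cofibrant, such that $q \otimes Z$ and $Z \otimes q$ are weak equivalences for all cofibrant $Z$. Since $I$ need not be cofibrant, we enlarge the class of cofibrations:

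\begin{defn}
A map $f$ in $\bV$ is a \emph{pseudocofibration} if $f \pp g$ and $g \pp f$ are cofibrations for every cofibration $g$, and are trivial whenever $g$ is. An object $Z$ is \emph{pseudocofibrant} if $\emptyset \to Z$ is a pseudocofibration, that is, if $Z \otimes -$ and $- \otimes Z$ are left Quillen functors.
\end{defn}

Objects of this kind were introduced by Lewis and Mandell \cite{LM}, who call them semicofibrant. They were also studied by Muro \cite[Appendix A]{Mur}, whose ``strong unit axiom'' is a version of the conclusion of the next lemma.

\begin{lemma}\label{lem:unit}
If $Z$ is pseudocofibrant, then $q \otimes Z$ and $Z \otimes q$ are weak equivalences.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $r_Z := q \otimes Z$. Write $G = Q \otimes -$ and let $H$ be its right adjoint. The transformation $r \colon G \to \id$ is a weak equivalence on cofibrant objects, so $G \dashv H$ is a Quillen equivalence.

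The object $GZ$ is cofibrant. Choose a weak equivalence $j \colon GZ \to R$ with $R$ fibrant, and let $j' \colon Z \to HR$ be its adjunct. The map $G(r_Z) = (Q \otimes q) \otimes Z$ is a weak equivalence, because $Q \otimes q$ is a weak equivalence between cofibrant objects and $- \otimes Z$ is left Quillen. Thus $j \circ G(r_Z) \colon G(GZ) \to R$ is a weak equivalence, and hence so is its adjunct $j' \circ r_Z$.

If $p \colon Z' \to Z$ is a cofibrant replacement, then $r_Z \circ Gp = p \circ r_{Z'}$ is also a weak equivalence. So $r_Z$ has both a left and a right inverse in the homotopy category, and is therefore a weak equivalence.
\end{proof}

\begin{propn}\label{propn:model}
A monoidal model category, with its weak equivalences and pseudocofibrations, is a monoidal cofibration category.
\end{propn}
\begin{proof}
The pseudocofibrations include the cofibrations and $\emptyset \to I$. By adjunction they are characterized by a left lifting property, so they are closed under pushouts, coproducts, and finite or countable composition. They are closed under $\pp$ because $\pp$ is associative. This gives (M2) and the assertions about cofibrations in (C2) and (C4).

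The functor $Q \otimes -$ preserves colimits and takes pseudocofibrations to cofibrations. By Lemma~\ref{lem:unit} it preserves and reflects weak equivalences between pseudocofibrant objects. The assertions about trivial cofibrations in (C2) and (C4) thus follow from the same assertions for the model structure.

Let $f$ be a weak equivalence between pseudocofibrant objects, and let $Z$ be pseudocofibrant. Then $Q \otimes f$ is a weak equivalence between cofibrant objects, so $Q \otimes f \otimes Z$ is a weak equivalence, and hence so is $f \otimes Z$. The argument for $Z \otimes f$ is symmetric, and this proves (M3). The remaining axioms hold in any model category with a biclosed monoidal structure.
\end{proof}

\begin{remark}
If $I$ is cofibrant, the pseudocofibrations are just the cofibrations. In general, the inclusion of the cofibrant objects into the pseudocofibrant ones is a non-unital monoidal functor that induces an equivalence on localizations. By the uniqueness of units \cite[\S 5.4.3]{HA}, our monoidal structure on $\bV[W^{-1}]$ is therefore the usual one, as described in \cite[\S 3.1]{Hau15}.
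\end{remark}

\section{A Rectification Criterion}\label{sec:crit}

Here we isolate the part of the argument that is common to enriched categories and algebras over operads. Let $\bC$ be a homotopy cocomplete cofibration category and $S$ a set. Put $\bM = \Fun(S,\bC)$ and $\cM = \Fun(S,\cC)$, and define cofibrations, weak equivalences and $L \colon \bM \to \cM$ objectwise. Suppose we are given adjunctions of categories and of $\infty$-categories
\[ F : \bM \rightleftarrows \bA : U, \qquad F_\infty : \cM \rightleftarrows \cA : U_\infty. \]
A map in $\bA$ is a \emph{weak equivalence} if its image under $U$ is one. An object $A$ is \emph{locally cofibrant} if $UA$ is cofibrant, and $\bA^{\lc}$ is the full subcategory of such objects. Suppose we are also given a functor $\Lambda \colon \bA^{\lc} \to \cA$ and an equivalence $U_\infty \Lambda \simeq LU$. Throughout this section we assume:
\begin{itemize}
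\item[(A1)] A sequence in $\bA^{\lc}$ whose underlying maps are cofibrations has a colimit in $\bA$, and $U$ preserves it.
\item[(A2)] $\cA$ has sifted colimits, and $U_\infty$ preserves them and is conservative.
\item[(A3)] If $Z \in \bM$ is cofibrant, then $FZ$ is locally cofibrant, and the map $F_\infty LZ \to \Lambda FZ$ adjoint to $LZ \to LUFZ$ is an equivalence.
\end{itemize}
By (A2) and (C5), a map in $\bA^{\lc}$ is a weak equivalence if and only if $\Lambda$ inverts it. Moreover, $\cA$ has finite colimits. Indeed, by the monadicity theorem \cite[\S 4.7.3]{HA} every object is a geometric realization of free objects. Hence finite coproducts exist, and pushouts can be built from these and geometric realizations.

\subsection{Approximation by Cell Attachments}

\begin{defn}
Let $A$ be locally cofibrant, let $i \colon K \to Y$ be a cofibration in $\bM^{\cof}$, and let $g \colon K \to UA$ be any map. The associated \emph{cell attachment} is the lower map in the pushout square
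\begin{equation}\label{eq:cell}
\begin{tikzcd}
FK \ar[r,"Fi"] \ar[d] & FY \ar[d] \\
A \ar[r] & A[i,g].
\end{tikzcd}
\end{equation}
It is \emph{good} if this pushout exists, $UA \to U(A[i,g])$ is a cofibration, and $\Lambda$ takes the square to a pushout in $\cA$.
\end{defn}

\begin{thm}\label{thm:crit}
Let $\fG$ be a class of locally cofibrant objects containing $F\emptyset$. Suppose that all cell attachments to objects of $\fG$ are good, and that $\fG$ is closed under cell attachments and under colimits of sequences of cell attachments. Then:
\begin{enumerate}[(i)]
\item Every map in $\bA$ with source in $\fG$ factors as a countable composite of cell attachments followed by a weak equivalence.
\item The inclusion and $\Lambda$ induce equivalences
\[ \bA[W^{-1}] \xleftarrow{\ \sim\ } \bA^{\lc}[W^{-1}] \xrightarrow{\ \sim\ } \cA. \]
\end{enumerate}
\end{thm}
\begin{proof}
By (A1), (A2) and Theorem~\ref{thm:cis}(iv), both $LU$ and $\Lambda$ preserve colimits of sequences of cell attachments in $\fG$. We will use sequences of the form
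\[ A_0 \in \fG, \qquad A_{n+1} = A_n[i_n,\id], \qquad A_\infty = \colim A_n, \]
where $i_n \colon UA_n \to Y_n$ is a cofibration. For such a sequence we have maps
\[ UA_0 \to Y_0 \to UA_1 \to Y_1 \to \cdots \to UA_\infty \]
in $\bM$, and by cofinality $LUA_\infty$ is the colimit of the $LY_n$. This has the following consequence:
\begin{itemize}
\item[$(*)$] A map $LUA_\infty \to Z$ in $\cM$ is an equivalence if its restriction to each $LY_n$ is an equivalence.
\end{itemize}

To prove (i), let $f_0 \colon A_0 \to B$ be the given map. Having constructed $f_n \colon A_n \to B$, factor $Uf_n$ as a cofibration $i_n \colon UA_n \to Y_n$ followed by a weak equivalence $Y_n \to UB$. The latter determines an extension $f_{n+1} \colon A_{n+1} \to B$ of $f_n$. The resulting map $A_\infty \to B$ is a weak equivalence by $(*)$ and (C5).

For (ii), call a map \emph{cellular} if its source is in $\fG$ and it is a finite composite of countable composites of cell attachments. Identities in $\fG$ are cell attachments, so single cell attachments are included. The pushout of $A \to A[i,g]$ along a map $h \colon A \to A'$ between objects of $\fG$ is $A' \to A'[i,Uh \circ g]$. Since both attachments are good, $\Lambda$ preserves this pushout. Passing to composites and colimits of sequences, we find that pushouts of cellular maps along maps to objects of $\fG$ exist, are cellular, and are preserved by $\Lambda$. As $\Lambda$ inverts exactly the weak equivalences, such a pushout of a cellular weak equivalence is again a weak equivalence.

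Together with (i), this shows that $\bA$ and $\bA^{\lc}$ are cofibration categories, with the cellular maps and the isomorphisms as cofibrations. They have the same subcategory $\bA^{\cof}$ of cofibrant objects, so by Theorem~\ref{thm:cis}(i)
\[ \bA^{\cof}[W^{-1}] \simeq \bA^{\lc}[W^{-1}] \simeq \bA[W^{-1}]. \]
We now apply Theorem~\ref{thm:cis}(iii) to $\Lambda|_{\bA^{\cof}}$. This functor preserves the initial object by (A3), and only condition (b) is left to check.

Let $\phi_0 \colon \Lambda A_0 \to D$ be a map in $\cA$, with $A_0 \in \bA^{\cof}$. Suppose we have constructed $\phi_n \colon \Lambda A_n \to D$. Applying Theorem~\ref{thm:cis}(ii) objectwise, we obtain a cofibration $i_n \colon UA_n \to Y_n$, an equivalence $e_n \colon LY_n \to U_\infty D$, and a homotopy $e_n \circ Li_n \simeq U_\infty \phi_n$. By goodness and (A3), $\Lambda A_{n+1}$ is the pushout of
\[ \Lambda A_n \longleftarrow F_\infty U_\infty \Lambda A_n \simeq F_\infty LUA_n \longrightarrow F_\infty LY_n, \]
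where the left-hand map is the counit. Our data therefore define an extension $\phi_{n+1} \colon \Lambda A_{n+1} \to D$ of $\phi_n$ such that $U_\infty\phi_{n+1}$ restricts to $e_n$ on $LY_n$.

The $\infty$-category $\mathbb{N}$ is freely generated by the arrows $n \to n+1$, so these extensions assemble into a cocone. This gives a map $\phi_\infty \colon \Lambda A_\infty \to D$ under $\Lambda A_0$. By $(*)$ the map $U_\infty \phi_\infty$ is an equivalence, and hence so is $\phi_\infty$. This proves (b).
\end{proof}

\subsection{The Relative Bar Resolution}
We next give a way to recognize good cell attachments. Let $A$, $i$ and $g$ be as in \eqref{eq:cell}, and suppose that $B = A[i,g]$ exists and is locally cofibrant. The forgetful functor $\bA_{FK/} \to \bM$ has the left adjoint $Z \mapsto F(K \amalg Z)$. The associated comonad gives an augmented simplicial object $A_\bullet$ in $\bA_{FK/}$ with
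\[ A_{-1} = A, \qquad A_n = F(K \amalg UA_{n-1}) \quad (n \geq 0), \]
and $UA_\bullet$ is split. Pushing out along $Fi$ gives an augmented simplicial object $B_\bullet$ with
\[ B_{-1} = B, \qquad B_n \cong F(Y \amalg UA_{n-1}) \quad (n \geq 0). \]
All of these objects are locally cofibrant by (A3).

\begin{lemma}\label{lem:bar}
If $LUB_\bullet$ is a colimit diagram in $\cM$, then $\Lambda$ takes \eqref{eq:cell} to a pushout.
\end{lemma}
\begin{proof}
Consider the augmented simplicial diagram of squares
\[
\begin{tikzcd}
\Lambda FK \ar[r] \ar[d] & \Lambda FY \ar[d] \\
\Lambda A_n \ar[r] & \Lambda B_n.
\end{tikzcd}
\]
For $n \geq 0$, (A3) identifies this square with the image under $F_\infty L$ of the pushout of $i$ along $K \to K \amalg UA_{n-1}$, so it is a pushout. It thus suffices to show that each of the four corners is a colimit diagram. The upper corners are constant, and $\simp^{\op}$ is weakly contractible. For the lower corners we may apply $U_\infty$, by (A2). The diagram $LUA_\bullet$ is split, hence a colimit diagram \cite[Lemma 6.1.3.16]{HTT}, and $LUB_\bullet$ is one by assumption.
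\end{proof}

\section{Rectifying Enriched $\infty$-Categories}\label{sec:enr}

In this section $\bV$ is a monoidal cofibration category and $\cV = \bV[W^{-1}]$. We first apply Theorem~\ref{thm:crit} to categories with a fixed set of objects, and then let this set vary.

\subsection{A Fixed Set of Objects}
Let $X$ be a set. The category $\bM = \Fun(X \times X,\bV)$ has the monoidal structure
\[ (N \otimes N')(x,y) = \coprod_{z \in X} N(x,z) \otimes N'(z,y), \]
whose associative algebras form the category $\bA = \Cat_X(\bV)$. The entries of a pushout-product in $\bM$ are coproducts of pushout-products in $\bV$, and $\bM$ inherits (M1) and (M2). The free algebra on $Z$ is $FZ = \coprod_{n \geq 0} Z^{\otimes n}$.

Put $\cA = \Alg_{\simp^{\op}_X}(\cV)$. Composition with the monoidal functor $\bV^{\cof} \to \cV$ defines
\[ \Lambda \colon \bA^{\lc} = \Cat_X(\bV^{\cof}) \to \cA, \]
naturally in $X$. Condition (A1) follows from (M1). Since $\cV$ has small colimits compatible with its tensor product, the results of \cite[\S\S A.4--A.5]{GH} give (A2), together with a left adjoint $F_\infty$ for which composition induces equivalences
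\[ \coprod_{n \geq 0}\ \coprod_{x = x_0, x_1, \dots, x_n = y} Z(x_0,x_1) \otimes \cdots \otimes Z(x_{n-1},x_n) \xrightarrow{\ \sim\ } (F_\infty Z)(x,y). \]
(These are the facts used in \cite[\S 5]{Hau15}. The general case also follows from the presentable one, since by \cite[\S 4.8.1]{HA} we can embed $\cV$ in a presentably monoidal $\infty$-category of a larger universe, preserving tensor products and small colimits.) As $L|_{\bV^{\cof}}$ is monoidal and preserves coproducts, this formula gives (A3).

We will describe cell attachments using the filtration of \cite[\S 6]{SS}. We include its construction, because we need its naturality and because $\bM$ need not be symmetric or cocomplete. Fix a cofibration $i \colon K \to Y$ in $\bM^{\cof}$. For $N \in \bM^{\cof}$ put
\[ T_k(N) = (N \otimes Y)^{\otimes k} \otimes N. \]
For $k \geq 1$ let $\partial T_k(N) \to T_k(N)$ be the map $(N \otimes i)^{\pp k} \otimes N$. This is a cofibration between cofibrant objects, and it is functorial in $N$.

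\begin{lemma}[Schwede--Shipley]\label{lem:filt}
Let $A$ be locally cofibrant and $g \colon K \to UA$ a map. Then $A[i,g]$ exists. Its underlying object is the colimit of a sequence $UA = P_0 \to P_1 \to \cdots$ given by pushouts
\[
\begin{tikzcd}
\partial T_k(UA) \ar[r] \ar[d] & T_k(UA) \ar[d] \\
P_{k-1} \ar[r] & P_k.
\end{tikzcd}
\]
All of this is natural in the pair $(A,g)$.
\end{lemma}
\begin{proof}
Write $N = UA$ and $T_k = T_k(N)$. The coproduct $A \amalg FY$ has underlying object $T = \coprod_{k \geq 0} T_k$, with the product that concatenates two words and multiplies the adjacent copies of $N$. For $1 \leq j \leq k$, let $T_k^j$ be obtained from $T_k$ by replacing the $j$th copy of $Y$ by $K$. There are two maps
\[ \alpha \colon T_k^j \to T_k, \qquad \beta \colon T_k^j \to T_{k-1}. \]
The first is induced by $i$. The second absorbs $K$, using the map $N \otimes K \otimes N \to N$ given by $g$ and multiplication. A map out of $\partial T_k(N)$ is the same as a family of maps out of the $T_k^j$ that agree, for all $j \neq j'$, on the object with $K$ in both positions $j$ and $j'$.

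We construct $P_k$ inductively, with maps $w_m \colon T_m \to P_k$ for $m \leq k$ that are universal subject to the relations $w_m \alpha = w_{m-1}\beta$. Take $P_0 = N$. Given $P_{k-1}$, the maps $w_{k-1}\beta \colon T_k^j \to P_{k-1}$ agree on the objects with two copies of $K$: by the relations in $P_{k-1}$ and associativity, both restrictions absorb the two copies and then apply $w_{k-2}$. They therefore define a map $\partial T_k(N) \to P_{k-1}$. The pushout $P_k$ exists by (C2) and has the required universal property.

It follows that $P = \colim P_k$ is the coequalizer of
\[ \alpha, \beta \colon T \otimes K \otimes T \cong \coprod_{k,j} T_k^j \rightrightarrows T. \]
By (M1), every colimit used to construct $P$ is preserved by tensoring on either side, so the same is true of this coequalizer. Now $\alpha$ and $\beta$ are the maps of $T$-bimodules generated by $K \to Y \to T$ and $K \to N \to T$. Hence the algebra structure of $T$ descends to $P$, and $P$ is the universal algebra under $A \amalg FY$ in which these two maps from $K$ agree. Thus $P = A[i,g]$. Each step of the construction is natural in $(A,g)$.
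\end{proof}

The top row of the square in Lemma~\ref{lem:filt} depends only on the object $UA$, and not on the multiplication or on $g$. This is the key to the next result.

\begin{propn}\label{propn:good}
Every cell attachment to a locally cofibrant object of $\Cat_X(\bV)$ is good.
\end{propn}
\begin{proof}
By Lemma~\ref{lem:filt}, $B = A[i,g]$ exists and $UA \to UB$ is a countable composite of cofibrations, hence a cofibration. By Lemma~\ref{lem:bar} it remains to show that $LUB_\bullet$ is a colimit diagram.

Apply Lemma~\ref{lem:filt} to the augmented simplicial object $A_\bullet$ of $\bA_{FK/}$. We obtain augmented simplicial objects $P_{k,\bullet}$ of $\bM^{\cof}$ with colimit $UB_\bullet$. Since $UA_\bullet$ is split, so are
\[ LP_{0,\bullet} = LUA_\bullet, \qquad L\partial T_k(UA_\bullet), \qquad LT_k(UA_\bullet). \]
In particular they are colimit diagrams. By Theorem~\ref{thm:cis}, $L$ preserves the pushouts and the sequential colimit in Lemma~\ref{lem:filt}. Since colimits commute with colimits, induction on $k$ shows that each $LP_{k,\bullet}$ is a colimit diagram, and therefore so is $LUB_\bullet \simeq \colim_k LP_{k,\bullet}$.
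\end{proof}

We can thus apply Theorem~\ref{thm:crit} with $\fG$ the class of all locally cofibrant objects, and get:

\begin{thm}\label{thm:fixed}
For every set $X$ there are equivalences
\[ \Cat_X(\bV)[W^{-1}] \xleftarrow{\ \sim\ } \Cat_X(\bV^{\cof})[W^{-1}] \xrightarrow{\ \sim\ } \Alg_{\simp^{\op}_X}(\cV). \]
Moreover, every object of $\Cat_X(\bV)$ receives a weak equivalence from a locally cofibrant one. \qed
\end{thm}

\subsection{Varying the Set of Objects}
From here on we follow the strategy of \cite[\S 5]{Hau15}. The functor $\bV \to \mathrm{h}\cV$ is lax monoidal, with structure maps
\[ LZ \otimes LN \simeq L(Z' \otimes N') \to L(Z \otimes N), \]
where $Z' \to Z$ and $N' \to N$ are cofibrant replacements. These maps are natural and independent of the choices, because any two cofibrant objects over $Z$ map to a common cofibrant replacement, by (C3) applied to their coproduct. A $\bV$-category $\bD$ therefore determines an $\mathrm{h}\cV$-category $\mathrm{h}\bD$.

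\begin{defn}
A functor $f$ of $\bV$-categories is \emph{weakly fully faithful} if it is a weak equivalence on all morphism objects. It is a \emph{DK-equivalence} if in addition $\mathrm{h}f$ is essentially surjective. We write $\FFB$ for the class of weakly fully faithful functors that are bijective on objects.
\end{defn}

For a monoidal model category these are the usual notions.

\begin{propn}\label{propn:ffb}
The inclusion and $\Lambda$ induce equivalences
\[ \Cat(\bV)[\FFB^{-1}] \xleftarrow{\ \sim\ } \Cat(\bV^{\cof})[\FFB^{-1}] \xrightarrow{\ \sim\ } \AlgCat(\cV)_{\Set}. \]
\end{propn}
\begin{proof}
We use the following case of the dual of \cite[Proposition 2.1.4]{Hin16}. Suppose the fibres of a Cartesian fibration have weak equivalences that are preserved by the pullback functors. Then inverting these maps in the total category gives a Cartesian fibration whose fibres are the localized fibres, and the localization functor preserves Cartesian morphisms.

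This applies to $\Cat(\bV)$ and $\Cat(\bV^{\cof})$ over $\Set$, where pullback is given by $(f^*\bD)(x,y) = \bD(fx,fy)$. The two functors in the statement are thus maps of Cartesian fibrations over $\Set$ that preserve Cartesian morphisms. They are equivalences on fibres by Theorem~\ref{thm:fixed}, hence equivalences.
\end{proof}

We can now prove Theorem~\ref{thm:maincof}, which implies Theorem~\ref{thm:main} by Proposition~\ref{propn:model}.

\begin{thm}\label{thm:enr}
Let $\bV$ be a monoidal cofibration category. The inclusion, and $\Lambda$ followed by completion, induce equivalences
\[ \Cat(\bV)[\DK^{-1}] \xleftarrow{\ \sim\ } \Cat(\bV^{\cof})[\DK^{-1}] \xrightarrow{\ \sim\ } \Cat_\infty^{\cV}. \]
\end{thm}
\begin{proof}
For any monoidal $\infty$-category $\cV$, completion exhibits $\Cat_\infty^{\cV}$ as the localization of $\AlgCat(\cV)_{\Set}$ at the fully faithful and essentially surjective functors \cite[Theorems 5.3.17 and 5.6.6]{GH}. By Proposition~\ref{propn:ffb} it suffices to show that, up to equivalence of arrows, these functors are exactly the images of the DK-equivalences, both of $\Cat(\bV)$ and of $\Cat(\bV^{\cof})$.

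Essential surjectivity is detected on homotopy categories. So a functor in $\Cat(\bV^{\cof})$ is a DK-equivalence if and only if its image under $\Lambda$ is fully faithful and essentially surjective. Given a DK-equivalence $f \colon \bC \to \bD$ in $\Cat(\bV)$, use Theorem~\ref{thm:fixed} to choose a weak equivalence $\bD' \to \bD$ that is the identity on objects, with $\bD'$ locally cofibrant. The maps $\bC \to f^*\bD \leftarrow f^*\bD'$ lie in $\FFB$, so $f$ becomes equivalent to $f^*\bD' \to \bD'$ once $\FFB$ is inverted. The latter is a DK-equivalence in $\Cat(\bV^{\cof})$, since $\mathrm{h}\bD' \cong \mathrm{h}\bD$.

Conversely, a fully faithful functor in $\AlgCat(\cV)_{\Set}$ is a Cartesian morphism over a map of sets $f$. By Theorem~\ref{thm:fixed} its target has the form $\Lambda\bD'$, so it is equivalent to the image of $f^*\bD' \to \bD'$. If it is also essentially surjective, this last functor is a DK-equivalence.
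\end{proof}

\begin{cor}
If $\bV$ is symmetric monoidal, then the equivalence of Theorem~\ref{thm:enr} is symmetric monoidal for the derived tensor product of $\bV$-categories.
\end{cor}
\begin{proof}
The tensor product on $\Cat(\bV^{\cof})$ preserves DK-equivalences, and the derived tensor product is the induced structure on the localization. Since $\bV^{\cof} \to \cV$ is symmetric monoidal, so is $\Cat(\bV^{\cof}) \to \Cat_\infty^{\cV}$, by \cite[\S\S 4.3 and 5.7]{GH}. By \cite[Proposition 4.1.7.4]{HA} it descends to a symmetric monoidal functor on the localization.
\end{proof}

For the case of dg-categories, compare \cite[\S 3]{Tan}.

\begin{ex}
Theorem~\ref{thm:enr} applies to compactly generated spaces with the homotopy equivalences and the closed Hurewicz cofibrations. Thus an $\infty$-category enriched in spaces up to genuine homotopy equivalence is presented by a topological category, even when its mapping spaces do not have the homotopy type of CW complexes.
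\end{ex}

\begin{ex}
Consider any locally small additive monoidal category with small coproducts that are preserved by the tensor product in each variable. Its chain complexes form a monoidal cofibration category, with the chain homotopy equivalences and the degreewise inclusions of direct summands. Theorem~\ref{thm:enr} applies, although this category need not even have cokernels.
\end{ex}

\section{Rectifying Algebras over Operads}\label{sec:opd}

We now prove Theorem~\ref{thm:mainopd}. Let $\bV$ be a symmetric monoidal model category. The words ``cofibration'' and ``cofibrant'' will refer to its model structure. When we apply \S\ref{sec:crit} to algebras over an operad we use the pseudocofibrations, as in Proposition~\ref{propn:model}; thus $\bV^{\cof}$ consists of the pseudocofibrant objects.

\subsection{Equivariant Pseudocofibrations}
Categories of equivariant objects in $\bV$ may not have projective model structures, so we work with the following notion.

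\begin{defn}
Let $G$ be a finite group. A $G$-equivariant map $f$ is a \emph{$G$-pseudocofibration} if the map of coinvariants $(f \pp g)_G$ is a (trivial) cofibration for every $G$-equivariant map $g$ that is a (trivial) cofibration in $\bV$. A $G$-object $P$ is \emph{$G$-pseudocofibrant} if $\emptyset \to P$ is a $G$-pseudocofibration.

For a list of colours $c = (c_1,\dots,c_n)$, let $\Sigma_c \subseteq \Sigma_n$ be its stabilizer. A coloured operad $\bO$ in $\bV$ is \emph{$\Sigma$-pseudocofibrant} if every $\bO(c;d)$ is $\Sigma_c$-pseudocofibrant.
\end{defn}

Recall that $\bO$ is \emph{$\Sigma$-cofibrant} if each $\emptyset \to \bO(c;d)$ has the equivariant left lifting property against the $\Sigma_c$-maps that are trivial fibrations in $\bV$. By adjunction and the pushout-product axiom, such an operad is $\Sigma$-pseudocofibrant. So is the image in $\bV$ of any operad in sets on which the groups $\Sigma_c$ act freely, whether or not the unit is cofibrant.

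\begin{lemma}\label{lem:equiv}
Let $G$ and $H$ be finite groups.
\begin{enumerate}[(i)]
\item The $G$-pseudocofibrations are closed under coproducts, pushouts, finite or countable composition, and restriction to subgroups. In particular they are pseudocofibrations.
\item If $P$ is $(G \times H)$-pseudocofibrant and $h$ is an $H$-map that is a pseudocofibration in $\bV$, then $P \otimes_H h$ is a $G$-pseudocofibration.
\item If $P$ is $G$-pseudocofibrant and $N$ is a $G$-object of $\bV^{\cof}$, then the canonical map $(LP \otimes LN)_{hG} \to L(P \otimes_G N)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The $G$-pseudocofibrations are characterized by a left lifting property, which gives the closure under colimits in (i). For a subgroup $G'$ we use the isomorphism $(f \pp g)_{G'} \cong (f \pp \mathrm{Ind}_{G'}^G g)_G$. Part (ii) follows from
\[ ((P \otimes_H h) \pp g)_G \cong (P \otimes (h \pp g))_{G \times H}, \]
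since $h \pp g$ is a (trivial) cofibration in $\bV$ when $g$ is.

In (iii), $P \otimes N$ is again $G$-pseudocofibrant, so we may assume $N = I$. Theorem~\ref{thm:crit} applies to $G$-objects in $\bV$, with the cofibrations of the model structure, $\cA = \Fun(BG,\cV)$, and $\fG$ the class of all locally cofibrant objects. Its hypotheses hold because colimits of $G$-objects are computed on underlying objects. Give $Q$ the trivial action. By Theorem~\ref{thm:crit}(i) there is an equivariant weak equivalence $E \to Q$, where $\emptyset \to E$ is a countable composite of pushouts of maps $G \cdot i$, with $i$ a cofibration between cofibrant objects.

The object $P \otimes E$ is built in the same way from the maps $G \cdot (P \otimes i)$, and $P \otimes_G E$ from the maps $P \otimes i$. The functor $L$ preserves all these colimits, and $(L(G \cdot Z))_{hG} \simeq LZ$ for $Z \in \bV^{\cof}$. Hence
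\[ (L(P \otimes E))_{hG} \xrightarrow{\ \sim\ } L(P \otimes_G E). \]
Since $P \otimes E \to P$ is a weak equivalence, it remains to show that $P \otimes_G E \to P_G$ is one.

Use Theorem~\ref{thm:crit}(i) again to factor $E \amalg Q \to Q$ equivariantly as a cofibration $E \amalg Q \to E'$ in $\bV$ followed by a weak equivalence. The maps $E \to E'$ and $Q \to E'$ are trivial cofibrations in $\bV$, so $P \otimes_G -$ takes them to weak equivalences. By 2-out-of-3, $P \otimes_G E \to P \otimes_G Q = P_G \otimes Q$ is a weak equivalence. Finally $P_G$ is pseudocofibrant by (ii), so $P_G \otimes Q \to P_G$ is a weak equivalence by Lemma~\ref{lem:unit}.
\end{proof}

\subsection{Enveloping Operads and Rectification}
Let $\bO$ be a $\Sigma$-pseudocofibrant operad with set of colours $S$. Put $\bM = \Fun(S,\bV)$ and $\bA = \Alg_{\bO}(\bV)$. For a list of colours $b = (b_1,\dots,b_k)$ write $Z^{\otimes b} = Z(b_1) \otimes \cdots \otimes Z(b_k)$, and define $i^{\pp b}$ similarly. In the coproducts below, $b$ runs over representatives of such lists up to permutation.

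We recall the standard properties of the \emph{enveloping operad} $\bO_A$ of an algebra $A$. They hold in any cocomplete closed symmetric monoidal category; see \cite{Har}, \cite[\S\S 4--5]{WY}, \cite[\S 5]{PS} and \cite[\S 3]{Car}. The functors $A \mapsto \bO_A(c;d)$ preserve colimits of sequences, the nullary part of $\bO_A$ is $UA$, and naturally in $Z$ we have
\begin{equation}\label{eq:envfree}
\bO_{FZ}(c;d) \cong \coprod_b \bO(b,c;d) \otimes_{\Sigma_b} Z^{\otimes b}.
\end{equation}
There is also an analogue of Lemma~\ref{lem:filt}, again obtained by filtering by the number of copies of $Y$. If $B = A[i,g]$, then $\bO_A(c;d) \to \bO_B(c;d)$ is the composite of a sequence of $\Sigma_c$-maps, natural in $(A,g)$, whose $k$th term is naturally a pushout of
\begin{equation}\label{eq:envfilt}
\coprod_{|b| = k} \bO_A(b,c;d) \otimes_{\Sigma_b} i^{\pp b}.
\end{equation}

For the $\infty$-categorical side we use \cite[\S\S 3--4]{Hau19}. The symmetric monoidal functor $\bV^{\cof} \to \cV$ takes $\bO$ to a $\cV$-enriched $\infty$-operad $\mathcal{O}$, and induces $\Lambda \colon \bA^{\lc} \to \cA := \Alg_{\mathcal{O}}(\cV)$. The $\infty$-category $\cA$ has sifted colimits, the forgetful functor preserves them and is monadic, and
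\[ (F_\infty Z)(d) \simeq \coprod_b \bigl(L\bO(b;d) \otimes Z^{\otimes b}\bigr)_{h\Sigma_b}. \]
This gives (A2), and (A3) follows by Lemma~\ref{lem:equiv}. Condition (A1) holds because $U$ creates filtered colimits. Theorem~\ref{thm:mainopd} is a special case of the following.

\begin{thm}
For every $\Sigma$-pseudocofibrant coloured operad $\bO$ in a symmetric monoidal model category $\bV$, there are equivalences
\[ \Alg_{\bO}(\bV)[W^{-1}] \xleftarrow{\ \sim\ } \Alg_{\bO}(\bV^{\cof})[W^{-1}] \xrightarrow{\ \sim\ } \Alg_{\mathcal{O}}(\cV). \]
\end{thm}
\begin{proof}
The maps \eqref{eq:envfilt} depend on more than $UA$, so we must choose the class $\fG$ with more care than in \S\ref{sec:enr}. Write $L\bO_A$ for the family of all the objects $L\bO_A(c;d)$ of $\cV$. For $A \in \bA^{\lc}$ let $R_nA = (FU)^{n+1}A$ be the usual bar resolution. Its augmentation gives a natural map
\[ \delta_A \colon D(A) := \colim_{[n] \in \simp^{\op}} L\bO_{R_nA} \longrightarrow L\bO_A. \]

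By \eqref{eq:envfree} and Lemma~\ref{lem:equiv}, we have $L\bO_{FZ} \simeq \Psi(LZ)$ naturally in $Z \in \bM^{\cof}$, where
\[ \Psi(Z)(c;d) = \coprod_b \bigl(L\bO(b,c;d) \otimes Z^{\otimes b}\bigr)_{h\Sigma_b}. \]
For each $n$, the functor $A \mapsto L\bO_{R_nA}$ is therefore equivalent to $\Psi (U_\infty F_\infty)^n LU$. Since $\Psi$ and $U_\infty F_\infty$ preserve sifted colimits, we conclude:
\begin{itemize}
\item[$(\dagger)$] If $LU$ takes a cocone on a sifted diagram in $\bA^{\lc}$ to a colimit diagram, then so does $D$.
\end{itemize}

Let $\fG$ consist of the algebras $A$ such that $\bO_A$ is $\Sigma$-pseudocofibrant (so that $A \in \bA^{\lc}$) and $\delta_A$ is an equivalence. It contains $FZ$ for all $Z \in \bM^{\cof}$. Indeed, the first condition follows from \eqref{eq:envfree} and Lemma~\ref{lem:equiv}, and the second holds because $R_\bullet FZ \to FZ$ is split in $\bA$.

Let $A \in \fG$ and $B = A[i,g]$. By \eqref{eq:envfilt} and Lemma~\ref{lem:equiv}(i) and (ii), each map $\bO_A(c;d) \to \bO_B(c;d)$ is a $\Sigma_c$-pseudocofibration. Hence $\bO_B$ is $\Sigma$-pseudocofibrant and $UA \to UB$ is a pseudocofibration.

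Now consider $A_\bullet$ and $B_\bullet$ from Lemma~\ref{lem:bar}. All the $A_n$ with $n \geq -1$ lie in $\fG$, and $UA_\bullet$ is split. So $L\bO_{A_\bullet} \simeq D(A_\bullet)$ is a colimit diagram by $(\dagger)$. By Lemma~\ref{lem:equiv}(iii), $L$ takes the maps \eqref{eq:envfilt} for $A_\bullet$ to
\[ \coprod_{|b| = k} \bigl(L\bO_{A_\bullet}(b,c;d) \otimes L(i^{\pp b})\bigr)_{h\Sigma_b}, \]
whose sources and targets are therefore colimit diagrams. Induction over the filtration, as in Proposition~\ref{propn:good}, shows that $L\bO_{B_\bullet}$ is a colimit diagram. In particular so is its nullary part $LUB_\bullet$, and the attachment is good by Lemma~\ref{lem:bar}. By $(\dagger)$, $D(B_\bullet)$ is a colimit diagram too. Thus $\delta_B$ is the colimit of the maps $\delta_{B_n}$ for $n \geq 0$. These are equivalences because the $B_n$ are free, so $B \in \fG$.

Finally, let $A^0 \to A^1 \to \cdots$ be a sequence of cell attachments in $\fG$ with colimit $A^\infty$. Then $\bO_{A^\infty}(c;d)$ is the colimit of a sequence of $\Sigma_c$-pseudocofibrations between $\Sigma_c$-pseudocofibrant objects. It is therefore $\Sigma_c$-pseudocofibrant, and $L$ preserves this colimit. By $(\dagger)$, $\delta_{A^\infty} \simeq \colim \delta_{A^n}$ is an equivalence. All the hypotheses of Theorem~\ref{thm:crit} now hold, and the result follows.
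\end{proof}

\section{Counterexamples}\label{sec:counter}

We end with three examples that limit further generalization of Theorem~\ref{thm:main}. If a $\cV$-$\infty$-category with one object comes from a $\bV$-category, then its endomorphism algebra is equivalent to a strict algebra in $\bV$. So in each case it is enough to find an associative algebra in $\cV$ with no strict model.

\begin{ex}[Finite colimits are not enough]
Let $\bV$ be the category of bounded complexes of finite-dimensional complex vector spaces, with the quasi-isomorphisms, injections and surjections. This is a model category in Quillen's original sense. It is closed symmetric monoidal, satisfies the pushout-product axiom, and has all objects cofibrant. Its localization is the $\infty$-category of perfect complexes over $\mathbb{C}$.

Let $A$ be the derived endomorphism algebra of a classical generator of the perfect complexes on a complex elliptic curve. Its total cohomology is finite-dimensional, so it defines an algebra in $\cV$. It is smooth, and its Grothendieck group is not finitely generated. By a result of Orlov \cite[Corollary 2.21]{Orl} it is therefore not quasi-isomorphic to a finite-dimensional dg-algebra; this example is recorded in \cite[Remark A.1]{HSW}. By rectification for unbounded complexes, $A$ has no strict model in $\bV$.
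\end{ex}

\begin{ex}[A model structure and a homotopy invariant product are not enough]
Let $\bV$ be the category of simplicial groups with the Cartesian product. This is a combinatorial model category and the product preserves all weak equivalences, but (M1) fails. By the Eckmann--Hilton argument the strict algebras are the simplicial abelian groups, whose underlying spaces are products of Eilenberg--Mac\,Lane spaces. The algebras in $\cV$ are the double loop spaces, and these include $BU$, which is not such a product.
\end{ex}

\begin{ex}[No condition on $\cV$ alone is enough]
Let $\bV$ be a monoidal cofibration category, and regard the ordered set $\mathbb{N}$ as a monoidal category under addition. Let $\bV' \subseteq \bV^{\cof} \times \mathbb{N}$ be the full monoidal subcategory of pairs $(Z,n)$ with $n \geq 1$ or $Z \cong I$. Declare a map to be a weak equivalence if its first component is one. The natural weak equivalences $(Z,n) \to (Z,n+1) \leftarrow (Z,1)$ show that the projection induces a monoidal equivalence $\bV'[W^{-1}] \simeq \cV$. However, a multiplication on $(Z,n)$ forces $2n \leq n$, so the underlying object of every strict algebra in $\bV'$ is the unit. Rectification thus fails for $\bV'$ as soon as $\cV$ has an algebra whose underlying object is not the unit.
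\end{ex}

\begin{thebibliography}{99}

\bibitem{ACP} K.~Arakawa, V.~Carmona and F.~Pratali, \emph{Relative dendroidal Rezk nerve and applications}, arXiv:2606.11895.

\bibitem{Car} V.~Carmona, \emph{Enveloping operads and applications}, arXiv:2407.18190.

\bibitem{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), 575--716.

\bibitem{Har} J.~E.~Harper, \emph{Homotopy theory of modules over operads and non-$\Sigma$ operads in monoidal model categories}, J. Pure Appl. Algebra 214 (2010).

\bibitem{Hau15} R.~Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015), 1931--1982; arXiv:1312.3881.

\bibitem{Hau19} R.~Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv:1909.10042.

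\bibitem{Hin15} V.~Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).

\bibitem{Hin16} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. 18 (2016); arXiv:1311.4128.

\bibitem{Hov} M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.

\bibitem{HSW} M.~Hu, V.~Shende and D.~Wang, \emph{A proper dg algebra which does not cogenerate}, arXiv:2609.34193.

\bibitem{LM} L.~G.~Lewis, Jr. and M.~A.~Mandell, \emph{Modules in monoidal model categories}, J. Pure Appl. Algebra 210 (2007).

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem{Mur} F.~Muro, \emph{Homotopy theory of non-symmetric operads, II: Change of base category and left properness}, Algebr. Geom. Topol. 14 (2014); arXiv:1304.6641.

\bibitem{Orl} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020); arXiv:1907.08162.

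\bibitem{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018); arXiv:1410.5675.

\bibitem{RB} A.~R\u{a}dulescu-Banu, \emph{Cofibrations in homotopy theory}, arXiv:math/0610009.

\bibitem{SS} S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. 80 (2000), 491--511.

\bibitem{Szu} K.~Szumi{\l}o, \emph{Two models for the homotopy theory of cocomplete homotopy theories}, Ph.D. thesis, Bonn, 2014; arXiv:1411.0303.

\bibitem{Tan} H.~L.~Tanaka, \emph{Unitalities and mapping spaces in $A_\infty$-categories}, arXiv:2407.05532.

\bibitem{WY} D.~White and D.~Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018); arXiv:1503.06720.

\end{thebibliography}

\end{document}
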